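\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\oth}{\overline{\theta}}

\begin{document}

\title{First-order convergence of stochastic gradient Langevin dynamics with dependent data streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

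\begin{abstract}
We consider stochastic gradient Langevin dynamics with step size $\lambda$ for a target $\pi\propto\rme^{-U}$ on $\R^d$, where $U$ is strongly convex and the gradient estimates are computed from a dependent, possibly non-Markovian data stream. Barkhagen, Chau, Moulines, R\'asonyi, Sabanis and Zhang bounded the Wasserstein-2 error by a multiple of $\lambda^{1/2-1/p}$ for every large $p$. We prove that the error is of order $\lambda$, which is optimal. The number of iterations needed for accuracy $\epsilon$ drops from $\epsilon^{-2-\kappa}\ln(1/\epsilon)$ to $\epsilon^{-1}\ln(1/\epsilon)$. We also obtain the exact order $\lambda^{1/2}$ for the $L^2$-distance to the scheme with exact gradients. The constants are explicit and the hypotheses are weaker than before: a Lipschitz condition in the parameter, four moments and summable mixingale coefficients. Finally, when $U$ is only dissipative, we prove a bound of order $\lambda$ in Wasserstein-1 distance.
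\end{abstract}

\section{Introduction}

Let $U:\R^d\to\R$ be continuously differentiable, with gradient $h:=\nabla U$. We wish to draw samples from
\[
\pi(\rmd\theta):=\rme^{-U(\theta)}\,\rmd\theta\Big/\int_{\R^d}\rme^{-U(y)}\,\rmd y .
\]
This is the invariant law of the Langevin equation
\begin{equation}\label{sde}
\rmd\Theta_t=-h(\Theta_t)\,\rmd t+\sqrt2\,\rmd B_t ,
\end{equation}
where $B$ is a Brownian motion in $\R^d$. The Euler scheme for \eqref{sde} with step size $\lambda>0$ is known as the unadjusted Langevin algorithm (ULA):
\begin{equation}\label{ula}
\oth^\lambda_0:=\theta_0,\qquad \oth^\lambda_{n+1}:=\oth^\lambda_n-\lambda h(\oth^\lambda_n)+\sqrt{2\lambda}\,\xi_{n+1}.
\end{equation}
Here the $\xi_n$ are independent standard Gaussian vectors.

Suppose that $h$ is accessible only through a Borel function $H:\R^d\times\R^m\to\R^d$ and an $\R^m$-valued data stream $X=(X_n)_{n\ge1}$ such that
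\begin{equation}\label{unbiased}
\E[H(\theta,X_n)]=h(\theta),\qquad \theta\in\R^d,\ n\ge1 .
\end{equation}
Stochastic gradient Langevin dynamics (SGLD, \cite{WT}) is the recursion
\begin{equation}\label{sgld}
\theta^\lambda_0:=\theta_0,\qquad \theta^\lambda_{n+1}:=\theta^\lambda_n-\lambda H(\theta^\lambda_n,X_{n+1})+\sqrt{2\lambda}\,\xi_{n+1}.
\end{equation}
Throughout, $\theta_0$, $X$ and $(\xi_n)_{n\ge1}$ are independent. The $X_n$ may depend on each other. In that case $\theta_n^\lambda$ carries information about $X_{n+1}$, and despite \eqref{unbiased} there is a \emph{conditional bias}
\begin{equation}\label{defb}
b_n(\theta^\lambda_n):=\E[H(\theta^\lambda_n,X_{n+1})\mid\theta^\lambda_n]-h(\theta^\lambda_n).
\end{equation}

Barkhagen et al.\ \cite{B} treated conditionally $L$-mixing data, with $H$ Lipschitz in both variables and strongly monotone in $\theta$. Their main theorem is the estimate $\sup_n\|\theta^\lambda_n-\oth^\lambda_n\|_2\le C(p)\lambda^{1/2-1/p}$ for even $p\ge4$. They deduce that, for every $\kappa>0$, accuracy $\epsilon$ in $W_2$ is reached in $O(\epsilon^{-2-\kappa}\ln(1/\epsilon))$ steps. Chau et al.\ \cite{C} later obtained the order $\lambda^{1/2}$ in $W_1$ without convexity. Zheng and Lamperski \cite{ZL} obtained the same rate, up to a logarithm, for constrained problems. As far as we know, the exponent $1/2$ has not been improved for general mixing streams.

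More is known for independent data, where $b_n=0$. Li and Wang \cite{LW} proved a bound of order $\lambda$ under additional smoothness. Pedrotti and Whalley \cite{PeW} showed that the bias of ULA is of order $\lambda$ when $U$ is strongly convex and $h$ is merely Lipschitz. Paulin and Whalley \cite{PW2} and Xiong and Rao \cite{XR} extended this to SGLD with gradient errors drawn afresh at each step. One particular dependent scheme, random reshuffling, is analysed in \cite{SW}.

The aim of this paper is to find the optimal rates for dependent data. We remove the loss $1/p$ from the main theorem of \cite{B}, and we show that the \emph{laws} of the two schemes are much closer than this, at distance $O(\lambda)$. The key result is that the conditional bias \eqref{defb} is of order $\lambda$ in $L^2$. The reason is as follows. Given the data, the law of $\theta_n^\lambda$ moves by only $O(\lambda\tau)$ in Hellinger distance when the last $\tau$ observations are changed. Observations older than that have little influence on $X_{n+1}$. Summing over dyadic values of $\tau$ combines the two effects without any logarithmic loss.

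Section~\ref{sec:mix} introduces the mixing coefficients. Section~\ref{sec:main} states the results and compares them with earlier work. Sections~\ref{sec:convex} and~\ref{sec:diss} contain the proofs in the logconcave and the dissipative case. Auxiliary results and a lower bound are proved in Appendix~\ref{app:tech}, and the Hellinger estimate in Appendix~\ref{app:hel}.

\paragraph{Notations and conventions.}
We write $\ps{\cdot}{\cdot}$ for the scalar product and $\|\cdot\|$ for the Euclidean norm or the operator norm. For a random vector $Y$, $\|Y\|_p:=\E^{1/p}[\|Y\|^p]$. For a function $g$ on $\R^d$, $|g|_\infty:=\sup_\theta\|g(\theta)\|$. The Jacobian of a vector field $w$ is $\nabla w=(\partial_jw_i)_{i,j}$. If $w$ is Lipschitz, it exists almost everywhere and we set it to zero elsewhere. Derivatives of $H$ are taken in $\theta$. The Wasserstein distance of order $p$ is $W_p$. For probability densities $p,q$, the Hellinger distance and the Fisher information are
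\[
\Hel(p,q):=\Big(\int(\sqrt p-\sqrt q)^2\Big)^{1/2},\qquad I(p):=\int\frac{\|\nabla p\|^2}{p}.
\]
The probability space is enlarged when a coupling requires it. In proofs we omit the superscript $\lambda$.

\section{Mixing coefficients}\label{sec:mix}

Let $H$ be $L$-Lipschitz in $\theta$ and let \eqref{unbiased} hold. Put $\cX_n:=\sigma(X_1,\dots,X_n)$, with $\cX_n$ trivial for $n\le0$. For $n\ge1$ and $\tau\ge0$ define
\[
G_n(\theta):=H(\theta,X_n)-h(\theta),\qquad G_{n,\tau}(\theta):=\E[G_n(\theta)\mid\cX_{n-\tau}].
\]
The conditional expectations are taken with respect to regular conditional laws, so all these random fields are $2L$-Lipschitz in $\theta$. Note that $G_{n,\tau}=0$ for $\tau\ge n$. The following is a uniform version of the mixingale coefficients of McLeish \cite{M}.

\begin{definition}
Set $\psi(\tau):=\sup_{n\ge1}\big\||G_{n,\tau}|_\infty\big\|_4$ for $\tau\ge0$, and
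\[
\sigma:=\psi(0),\qquad \Psi_\lambda:=\sum_{1\le\tau\le2/(\lambda L)}\psi(\tau),\qquad \Psi:=\sum_{\tau\ge1}\psi(\tau).
\]
\end{definition}

By the conditional Jensen inequality, $\psi$ is nonincreasing. The number $\sigma$ measures the size of the noise and $\Psi$ measures its memory. For independent data $\Psi=0$.

We first relate these quantities to $L$-mixing \cite{G}. Let $X$ be adapted to a filtration $(\mathcal G_n)_{n\ge0}$, and let $(\mathcal G_n^+)_{n\ge0}$ be decreasing $\sigma$-fields with $\mathcal G^+_n$ independent of $\mathcal G_n$. Put
\[
\gamma_4(\tau):=\sup_{n\ge\tau\vee1}\big\|X_n-\E[X_n\mid\mathcal G^+_{n-\tau}]\big\|_4,\qquad \Gamma_4:=\sum_{\tau\ge0}\gamma_4(\tau).
\]
The conditional $L$-mixing hypothesis of \cite[Assumption 3.1]{B} involves all moments and all conditioning times. Its instance for the fourth moment and conditioning time $0$ gives $\Gamma_4<\infty$.

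\begin{lemma}\label{lem:Lmix}
If $H$ is also $L_2$-Lipschitz in $x$, then $\psi(\tau)\le2L_2\gamma_4(\tau)$ for all $\tau\geq 0$. In particular, $\sigma+\Psi\le2L_2\Gamma_4$.
\end{lemma}

\begin{proof}
Let $n>\tau$ and $Y:=\E[X_n\mid\mathcal G_{n-\tau}^+]$. Since $Y$ is independent of $\cX_{n-\tau}$,
\[
G_{n,\tau}(\theta)=\E[H(\theta,X_n)-H(\theta,Y)\mid\cX_{n-\tau}]-\E[H(\theta,X_n)-H(\theta,Y)].
\]
Hence $|G_{n,\tau}|_\infty\le L_2\E[\|X_n-Y\|\mid\cX_{n-\tau}]+L_2\E\|X_n-Y\|$. Now take $L^4$-norms.
\end{proof}

\begin{example}
Continuity in $x$ is not necessary. Suppose that $\|H(\theta,x)-h(\theta)\|\le M$ for all $\theta,x$. Suppose also that the expected total variation distance between $\Law(X_n\mid\cX_{n-\tau})$ and $\Law(X_n)$ is at most $\beta(\tau)$ for all $n$. Then $\psi(\tau)\le2M\beta(\tau)^{1/4}$. Thus $\Psi<\infty$ when $X$ is a stationary, geometrically ergodic Markov chain.
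\end{example}

\section{Assumptions and main results}\label{sec:main}

\subsection{The logconcave case}

\begin{assumption}\label{A1}
Condition \eqref{unbiased} holds, $\sigma<\infty$, and there is $L>0$ such that $\|H(\theta,x)-H(\theta',x)\|\le L\|\theta-\theta'\|$ for all $\theta,\theta',x$.
\end{assumption}

\begin{assumption}\label{A2}
There is $a>0$ such that $\ps{\theta-\theta'}{h(\theta)-h(\theta')}\ge a\|\theta-\theta'\|^2$ for all $\theta,\theta'$. Moreover, $\|\theta_0\|_2<\infty$.
\end{assumption}

Necessarily $a\le L$. By Lemma~\ref{lem:Lmix}, the hypotheses of \cite[Theorems 3.5 and 3.6]{B} imply both assumptions, as well as $\Psi_\lambda\le\Psi<\infty$. We require strong monotonicity only of the mean field $h$. The fields $H(\cdot,x)$ need be neither monotone nor gradients.

A Gaussian computation shows which rates are possible.

\begin{example}\label{ex:gauss}
Let $d=1$, $H(\theta,x)=\theta+x$, $\theta_0\sim N(1,1)$ and $\lambda\in(0,1)$, so that $\pi=N(0,1)$. Let $X$ be a centred Gaussian sequence with $\E[X_jX_k]=r^{|j-k|}$, where $r\in[0,1)$. Then $\psi(\tau)=3^{1/4}r^\tau$. The difference $\theta^\lambda_n-\oth^\lambda_n=-\lambda\sum_{j=0}^{n-1}(1-\lambda)^jX_{n-j}$ is independent of $\oth^\lambda_n$. As $n\to\infty$, its variance tends to
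\[
\frac{\lambda}{2-\lambda}\cdot\frac{1+r(1-\lambda)}{1-r(1-\lambda)} .
\]
Also, $\oth_n^\lambda$ is Gaussian with mean $(1-\lambda)^n$ and variance $1+\frac{\lambda}{2-\lambda}(1-(1-\lambda)^{2n})$. Hence, as $\lambda\downarrow0$,
\[
\lim_n\|\theta^\lambda_n-\oth^\lambda_n\|_2^2\sim\frac{\lambda(1+r)}{2(1-r)},\qquad
\lim_nW_2(\Law(\theta^\lambda_n),\pi)\sim\frac{\lambda}{2(1-r)} .
\]
Both are comparable to $\lambda(\sigma+\Psi)$. Moreover, $W_2(\Law(\theta_n^\lambda),\pi)\le\epsilon\le1/16$ forces $(1-\lambda)^n\le\epsilon$ and $\lambda\le8\epsilon$, and therefore $n\ge\ln(1/\epsilon)/(16\epsilon)$.
\end{example}

Our first two theorems attain these orders.

\begin{theorem}\label{thm:strong}
Let Assumptions \ref{A1} and \ref{A2} hold and let $\lambda\le2/(a+L)$. Then, for all $n\ge0$,
\[
\|\theta_n^\lambda-\oth_n^\lambda\|_2\le\Big(\frac{\sigma}{\sqrt a}+\frac{20\sqrt{L\sigma\Psi_\lambda}}{a}\Big)\sqrt\lambda .
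\]
\end{theorem}

The proof is given in Section~\ref{sec:pfstrong}. The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A1} and \ref{A2} hold and let $\lambda\le2/(a+L)$. Set
\[
C_1(z):=\frac{2\sigma^2}{\sqrt a}+\frac{12\sqrt d\,(L+14\sigma\sqrt L)}{a}\,z,\qquad C_2(z):=C_1(z)+12L\sqrt{d/a}.
\]
Then, for all $n\ge0$,
\begin{equation}\label{main1}
W_2(\Law(\theta^\lambda_n),\Law(\oth^\lambda_n))\le C_1(\Psi_\lambda)\,\lambda .
\end{equation}
If $\lambda\le1/L$, then also
\begin{equation}\label{main2}
W_2(\Law(\theta^\lambda_n),\pi)\le\rme^{-a\lambda n}W_2(\Law(\theta_0),\pi)+C_2(\Psi_\lambda)\,\lambda .
\end{equation}
In particular, if $\Psi<\infty$ and $\epsilon>0$, then $W_2(\Law(\theta^\lambda_n),\pi)\le\epsilon$ for
\[
\lambda=\min\Big\{\frac1L,\frac{\epsilon}{2C_2(\Psi)}\Big\}\quad\text{and}\quad n\ge\frac1{a\lambda}\ln\Big(1+\frac{2W_2(\Law(\theta_0),\pi)}{\epsilon}\Big).
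\]
\end{theorem}

The proof is given in Section~\ref{sec:pfmain}. It rests on the following estimate, proved in Section~\ref{sec:pfbias}. This estimate needs no convexity and no condition on $\theta_0$.

\begin{theorem}\label{thm:bias}
Let Assumption \ref{A1} hold and let $\lambda\le2/L$. Then $b_0=0$ and, for all $n\ge1$,
\[
\|b_n(\theta_n^\lambda)\|_2\le12\sqrt d\,K_n\Psi_\lambda\,\lambda,\qquad\text{where}\quad K_n:=L+2\sigma\sqrt L+\frac{4\sigma}{\sqrt{\lambda n}} .
\]
\end{theorem}

If $\psi(\tau)=O(\tau^{-\beta})$ with $\beta>1$, then $\Psi<\infty$ and Theorem~\ref{thm:main} is a first-order bound. The threshold $\beta=1$ cannot be lowered.

\begin{proposition}\label{prop:lower}
Let $\beta\in(0,1)$. There is $c>0$ with the following property. For every sufficiently small $\lambda$ there are $H$ and $X$, depending on $\lambda$, which satisfy Assumptions \ref{A1} and \ref{A2} with $d=a=1$, $L=2$, $\sigma\le1$ and $\psi(\tau)\le\tau^{-\beta}$ for $\tau\ge1$, and for which, with $\theta_0=0$,
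\[
\limsup_{n\to\infty}W_1(\Law(\theta_n^\lambda),\pi)\ge c\,\lambda^{3\beta/(1+2\beta)} .
\]
\end{proposition}

Note that $3\beta/(1+2\beta)<1$. The proof is in Appendix~\ref{app:tech}.

\subsection{The dissipative case}

Theorem~\ref{thm:bias} also yields first order for non-convex potentials.

\begin{assumption}\label{A3}
There are $a_0,a_1>0$ such that $\ps{\theta}{h(\theta)}\ge a_0\|\theta\|^2-a_1$ for all $\theta$. Moreover, $\|\theta_0\|_4<\infty$.
\end{assumption}

\begin{theorem}\label{thm:diss}
Let Assumptions \ref{A1} and \ref{A3} hold. There are $\lambda_0,c,C>0$, depending only on $a_0$, $a_1$, $L$, $d$, $\sigma$, $\|h(0)\|$ and $\|\theta_0\|_4$, such that for all $\lambda\le\lambda_0$ and $n\ge0$,
\[
W_1(\Law(\theta^\lambda_n),\pi)\le C\big[\rme^{-c\lambda n}+(1+\Psi_\lambda)\lambda\big].
\]
\end{theorem}

The proof is given in Section~\ref{sec:diss}.

\subsection{Discussion}

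\paragraph{Rate of convergence.}
Under the hypotheses of \cite{B}, Theorem~\ref{thm:strong} replaces $\lambda^{1/2-1/p}$ by $\lambda^{1/2}$. The constant in \cite{B} is exponential in $L$ and contains a factor $\sqrt d$. Ours is polynomial and involves $d$ only through $a$, $L$, $\sigma$ and $\Psi$. Theorem~\ref{thm:main} lowers the iteration count from $\epsilon^{-2-\kappa}\ln(1/\epsilon)$ to $\epsilon^{-1}\ln(1/\epsilon)$. This does not conflict with the lower bound of order $\sqrt\lambda$ in \cite[Example 3.4]{B}, which concerns only the coupling by common Gaussian increments. By Example~\ref{ex:gauss}, the orders in $\lambda$, $\epsilon$ and $\Psi$ are optimal. We do not claim this for the other parameters. Theorem~\ref{thm:diss} raises the order in \cite{C} from $1/2$ to $1$.

\paragraph{Comparison with \cite{DK}.}
Dalalyan and Karagulyan bound the sampling error in terms of the $L^2$-norm of the conditional bias \eqref{defb}. In \cite[Section 3.3]{B} a tight estimate of this norm is described as out of reach, and only a bound that does not vanish with $\lambda$ is given. Theorem~\ref{thm:bias} supplies an estimate of order $\lambda$.

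\paragraph{Comparison with \cite{PW2,XR}.}
These papers handle the centred part of the gradient error by absorbing it into the Gaussian increment. We borrow this device in Section~\ref{sec:pfmain}. A bias is allowed in \cite{XR}, but its size is a hypothesis there. Our contribution is to control the bias that dependence creates. For independent data, \eqref{main2} has the same form as the fourth-moment bound of \cite{PW2}. That paper allows the noise to grow with $\theta$, which neither we nor the dependent-data theorems of \cite{B} do, so its result is not contained in ours.

\paragraph{Long memory.}
The error bounds above do not require $\Psi<\infty$. We have $\lambda\Psi_\lambda\to0$ as soon as $\psi(\tau)\to0$. If $\psi(\tau)=O(\tau^{-\beta})$ with $\beta<1$, the asymptotic error is $O(\lambda^\beta)$. In this range there is a gap to Proposition~\ref{prop:lower}, and we do not determine the exact exponent.

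\section{Proof of main results: the logconcave case}\label{sec:convex}

\subsection{The unadjusted Langevin algorithm}

Let Assumptions \ref{A1} and \ref{A2} hold. Put $\Phi(\theta):=\theta-\lambda h(\theta)$ and $\rho:=1-a\lambda$. Almost everywhere, $\nabla h$ is symmetric with spectrum in $[a,L]$. Hence, for $\lambda\le2/(a+L)$,
\begin{equation}\label{contr}
\|\Phi(\theta)-\Phi(\theta')\|\le\rho\|\theta-\theta'\|,\qquad 0\le\rho<1,\qquad 1-\rho^2\ge a\lambda .
\end{equation}
Thus the kernel of \eqref{ula} contracts $W_2$ by the factor $\rho$ and has a unique invariant law $\pi_\lambda$ with finite second moment.

\begin{theorem}[{\cite[Theorem 1]{PeW}}]\label{thm:PeW}
If $U$ is $C^2$, the spectrum of $\nabla^2U$ lies in $[a,L]$ everywhere, and $\lambda\le1/L$, then $W_2(\pi_\lambda,\pi)\le6\lambda L\sqrt{d/a}$.
\end{theorem}

The $C^2$ requirement can be dropped. Indeed, convolve $U$ with a mollifier supported in the ball of radius $\eta$. This preserves $a$ and $L$ and changes $h$ by at most $L\eta$, uniformly. By synchronous coupling, each of $\pi$ and $\pi_\lambda$ moves by at most $L\eta/a$ in $W_2$, and we let $\eta\to0$. Using the contraction and the triangle inequality twice, we get for $\lambda\le1/L$
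\begin{equation}\label{ulabound}
W_2(\Law(\oth_n),\pi)\le\rme^{-a\lambda n}W_2(\Law(\theta_0),\pi)+12\lambda L\sqrt{d/a}.
\end{equation}

\subsection{Analysis of the SGLD scheme}

In this subsection and the next we use only Assumption~\ref{A1} and $\lambda\le2/L$.

For a deterministic sequence $x=(x_k)_{k\ge1}$ and $n\ge1$, let $p_n^x$ be the density of the $n$-th iterate of \eqref{sgld} when $X$ is replaced by $x$. Put
\[
\omega_k:=\max\{L,1/(\lambda k)\}^{1/2},\qquad k\ge1 .
\]
The following estimate is proved in Appendix~\ref{app:hel}.

\begin{proposition}\label{prop:hel}
Let $x,x'$ be sequences for which $\delta_k:=|H(\cdot,x_k)-H(\cdot,x_k')|_\infty$ is finite for all $k$. Then
\[
\Hel(p_n^x,p_n^{x'})\le\frac32\lambda\sqrt d\sum_{k\le n:\ x_k\ne x_k'}(L+\delta_k\omega_k).
\]
\end{proposition}

We shall use it through the following inequality for bounded vector fields $\varphi,g$ and densities $p,q$:
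\begin{equation}\label{CS}
\Big|\int\ps{\varphi}{g}(p-q)\Big|\le|g|_\infty\,\Hel(p,q)\big(\|\varphi\|_{L^2(p)}+\|\varphi\|_{L^2(q)}\big).
\end{equation}
To see this, write $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$ and apply the Cauchy--Schwarz inequality.

Next we split the correlation between $\theta_n$ and $X_{n+1}$ into dyadic scales. Dyadic decompositions are a familiar tool for dependent sums, see e.g.\ \cite{PU}. Let $T$ be the smallest of the numbers $1,2,4,\dots$ with $T\ge1/(\lambda L)$, and let $\cD:=\{1,2,4,\dots,T\}$. Then $T\le2/(\lambda L)$. Since $\psi$ is nonincreasing, $\tau\psi(\tau)\le2\sum_{\tau/2<j\le\tau}\psi(j)$ for $\tau\in\cD$, and
\begin{equation}\label{dyadic}
\sum_{\tau\in\cD}\tau\psi(\tau)\le2\Psi_\lambda,\qquad \max_{\tau\in\cD}\tau\psi(\tau)\le\Psi_\lambda .
\end{equation}

Fix $n\ge1$. Write $g_\tau:=G_{n+1,\tau}$ and $\Xi:=(\theta_0,\xi_1,\xi_2,\dots)$. For $\tau\in\cD$, let $X^{[\tau]}$ be a copy of $X$ that coincides with $X$ up to time $n+1-2\tau$ and is conditionally independent of $X$ given $\cX_{n+1-2\tau}$. We take $(X,X^{[\tau]})$ independent of $\Xi$. Let $\theta^{[\tau]}$ solve \eqref{sgld} with the data $X^{[\tau]}$ and the same $\Xi$. We abbreviate $\ps{\varphi(\theta)}{g(\theta)}$ to $\ps{\varphi}{g}(\theta)$.

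\begin{lemma}\label{lem:dec}
Let $\varphi(\theta)=\varphi(\theta,\Xi)$ be a jointly measurable $\R^d$-valued function with $\|\varphi(\theta_n)\|_2<\infty$. Then $\E[\ps{\varphi}{G_{n+1}}(\theta_n)]=\sum_{\tau\in\cD}A_\tau$, where
\[
A_\tau:=\E\big[\ps{\varphi}{g_\tau}(\theta_n)-\ps{\varphi}{g_\tau}(\theta_n^{[\tau]})\big]\quad(\tau<T),\qquad A_T:=\E[\ps{\varphi}{g_T}(\theta_n)].
\]
\end{lemma}

\begin{proof}
All terms are integrable because $\sigma<\infty$. Conditioning on $\cX_n$ and $\Xi$ gives $\E[\ps{\varphi}{G_{n+1}}(\theta_n)]=\E[\ps{\varphi}{g_1}(\theta_n)]$.

The conditional law of $X$ given $(X^{[\tau]},\Xi)$ is its conditional law given $\cX_{n+1-2\tau}$. Hence
\[
\E[\ps{\varphi}{g_\tau}(\theta_n^{[\tau]})]=\E[\ps{\varphi}{g_{2\tau}}(\theta_n^{[\tau]})]=\E[\ps{\varphi}{g_{2\tau}}(\theta_n)].
\]
The second equality holds because $g_{2\tau}$ depends only on the common part of the two streams, and $(X^{[\tau]},\Xi)$ has the law of $(X,\Xi)$. The sum of the $A_\tau$ therefore telescopes.
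\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}\label{sec:pfbias}

We have $b_0=0$ because $X_1$ is independent of $\theta_0$. Let $n\ge1$ and apply Lemma~\ref{lem:dec} to a bounded deterministic $\varphi$.

Fix $\tau\in\cD$ with $\tau<T$. Given $(X,X^{[\tau]})$, the vectors $\theta_n$ and $\theta_n^{[\tau]}$ have densities $p:=p_n^X$ and $q:=p_n^{X^{[\tau]}}$. Moreover,
\[
\E\|\varphi\|_{L^2(p)}^2=\E\|\varphi\|_{L^2(q)}^2=\|\varphi(\theta_n)\|_2^2 .
\]
By \eqref{CS} and H\"older's inequality with exponents $4,4,2$,
\[
|A_\tau|\le2\psi(\tau)\,\|\Hel(p,q)\|_4\,\|\varphi(\theta_n)\|_2 .
\]
Up to time $n$, the two streams can differ only at the last $j:=\min\{2\tau,n\}$ indices. For these, the quantities $\delta_k$ of Proposition~\ref{prop:hel} satisfy $\|\delta_k\|_4\le2\sigma$. Also,
\[
\sum_{k=n-j+1}^n\omega_k\le j\sqrt L+\frac{2(\sqrt n-\sqrt{n-j})}{\sqrt\lambda}\le j\Big(\sqrt L+\frac2{\sqrt{\lambda n}}\Big).
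\]
Proposition~\ref{prop:hel} thus gives $\|\Hel(p,q)\|_4\le3\lambda\sqrt d\,K_n\tau$, and so
\[
|A_\tau|\le6\lambda\sqrt d\,K_n\,\tau\psi(\tau)\,\|\varphi(\theta_n)\|_2 .
\]
This bound holds for $\tau=T$ as well, because $|A_T|\le\psi(T)\|\varphi(\theta_n)\|_2$ and $1\le\lambda LT\le\lambda K_nT$. Summing and using \eqref{dyadic}, we obtain
\[
|\E[\ps{\varphi}{b_n}(\theta_n)]|=|\E[\ps{\varphi}{G_{n+1}}(\theta_n)]|\le12\lambda\sqrt d\,K_n\Psi_\lambda\|\varphi(\theta_n)\|_2 .
\]
Bounded functions are dense in $L^2(\Law(\theta_n))$, so the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:strong}}\label{sec:pfstrong}

Let $u_n:=\|\theta_n-\oth_n\|_2$. By \eqref{contr}, $u_n\le n\lambda\sigma$. Fix $n\ge1$ and put $\varphi(\theta):=\Phi(\theta)-\Phi(\oth_n)$. This is a function of $(\theta,\Xi)$, it is $1$-Lipschitz in $\theta$, and $\|\varphi(\theta_n)\|_2\le\rho u_n$. Since $\theta_{n+1}-\oth_{n+1}=\varphi(\theta_n)-\lambda G_{n+1}(\theta_n)$, Lemma~\ref{lem:dec} gives
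\begin{equation}\label{urec}
u_{n+1}^2\le\rho^2u_n^2+2\lambda\sum_{\tau\in\cD}|A_\tau|+\lambda^2\sigma^2 .
\end{equation}

Up to time $n$, the processes $\theta$ and $\theta^{[\tau]}$ differ in at most the last $2\tau$ steps. By \eqref{contr}, each step increases their $L^2$-distance by at most $2\lambda\sigma$. Hence $\|\theta_n-\theta_n^{[\tau]}\|_2\le4\lambda\sigma\tau$. For $\tau<T$ write
\[
A_\tau=\E\ps{\varphi(\theta_n)-\varphi(\theta_n^{[\tau]})}{g_\tau(\theta_n^{[\tau]})}+\E\ps{\varphi(\theta_n)}{g_\tau(\theta_n)-g_\tau(\theta_n^{[\tau]})}.
\]
The increment of $g_\tau$ can be bounded either by $2|g_\tau|_\infty$ or by the Lipschitz property. With \eqref{dyadic} this gives
\[
|A_\tau|\le4\lambda\sigma\,\tau\psi(\tau)+\rho u_n\min\{2\Psi_\lambda/\tau,\ 8\lambda L\sigma\tau\}.
\]
The same bound holds for $\tau=T$, since $\psi(T)\le\Psi_\lambda/T$ and $\psi(T)\le\sigma\le\lambda L\sigma T$.

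For $y,z\ge0$ we have $\sum_{\tau\in\cD}\min\{y/\tau,z\tau\}\le4\sqrt{yz}$, by summing two geometric series. Therefore
\[
\sum_{\tau\in\cD}|A_\tau|\le8\lambda\sigma\Psi_\lambda+16\rho u_n\sqrt{\lambda L\sigma\Psi_\lambda}.
\]
Inserting this in \eqref{urec} yields
\[
u_{n+1}^2\le\big(\rho u_n+16\lambda\sqrt{\lambda L\sigma\Psi_\lambda}\big)^2+\lambda^2\sigma(\sigma+16\Psi_\lambda),
\]
which is also true for $n=0$. Lemma~\ref{lem:rec} and \eqref{contr} now give
\[
u_n\le\frac{16\sqrt{\lambda L\sigma\Psi_\lambda}}a+\sqrt{\frac\lambda a}\,\big(\sigma+4\sqrt{\sigma\Psi_\lambda}\big).
\]
Since $a\le L$, this implies the theorem. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We combine Theorem~\ref{thm:bias} with the one-step coupling of \cite{PW2,XR}. Let $w_n:=W_2(\Law(\theta_n),\Law(\oth_n))$ and $\zeta:=G_{n+1}(\theta_n)-b_n(\theta_n)$. Then $\E[\zeta\mid\theta_n]=0$, $\|\zeta\|_4\le2\sigma$, and $\xi_{n+1}$ is independent of $(\theta_n,\zeta)$. We have
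\[
\theta_{n+1}=\Phi(\theta_n)-\lambda b_n(\theta_n)+\big(\sqrt{2\lambda}\,\xi_{n+1}-\lambda\zeta\big).
\]
Let $Q_\theta$ be the conditional law of the last bracket given $\theta_n=\theta$, and let $Q$ be the law of $\sqrt{2\lambda}\,\xi_1$. Lemma~\ref{lem:gauss}, rescaled by $\sqrt{2\lambda}$, gives
\[
W_2^2(Q_\theta,Q)\le\tfrac14\lambda^3\,\E[\|\zeta\|^4\mid\theta_n=\theta].
\]

Let $(Y,\overline Y)$ be an optimal coupling of $\Law(\theta_n)$ and $\Law(\oth_n)$. Given $(Y,\overline Y)$, draw $(N,\overline N)$ from an optimal coupling of $Q_Y$ and $Q$. A measurable choice exists by \cite[Corollary 5.22]{V}. Then $\Phi(Y)-\lambda b_n(Y)+N$ has the law of $\theta_{n+1}$, and $\Phi(\overline Y)+\overline N$ has the law of $\oth_{n+1}$. This concerns only the laws at times $n$ and $n+1$, so it does not require $(\theta_n)$ to be Markovian.

The vector $N-\overline N$ is centred given $(Y,\overline Y)$. Hence the cross term vanishes, and \eqref{contr} gives
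\[
w_{n+1}^2\le\big(\rho w_n+\lambda\|b_n(\theta_n)\|_2\big)^2+4\lambda^3\sigma^4 .
\]
By Lemma~\ref{lem:rec} and Theorem~\ref{thm:bias},
\[
w_n\le\frac{2\sigma^2\lambda}{\sqrt a}+12\sqrt d\,\Psi_\lambda\lambda\sum_{k=1}^{n-1}\lambda\rho^{n-1-k}K_k .
\]
In the sum $\sum_{k=1}^{n-1}\lambda\rho^{n-1-k}(\lambda k)^{-1/2}$, the indices $k\le1/(a\lambda)$ contribute at most $2/\sqrt a$, and the others at most $1/\sqrt a$. Therefore
\[
\sum_{k=1}^{n-1}\lambda\rho^{n-1-k}K_k\le\frac{L+2\sigma\sqrt L}a+\frac{12\sigma}{\sqrt a}\le\frac{L+14\sigma\sqrt L}{a}.
\]
This proves \eqref{main1}, and adding \eqref{ulabound} proves \eqref{main2}. For the stated $\lambda$ and $n$, each term on the right of \eqref{main2} is at most $\epsilon/2$. \qed

\section{Proof of main results: the dissipative case}\label{sec:diss}

Here Assumptions \ref{A1} and \ref{A3} are in force. The letters $C,c$ denote positive constants that depend only on the quantities listed in Theorem~\ref{thm:diss} and may change from line to line. Put $V(\theta):=1+\|\theta\|^2$.

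\begin{lemma}\label{lem:mom}
There is $\lambda_0\in(0,\min\{1,1/L\}]$ such that $\sup_n\E\|\theta_n\|^4\le C$ for $\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Let $y:=\theta_n-\lambda H(\theta_n,X_{n+1})$ and $g:=|G_{n+1}|_\infty$. For small $\lambda$, dissipativity and Young's inequality give $\|y\|^2\le(1-a_0\lambda)\|\theta_n\|^2+C\lambda(1+g^2)$. By convexity, $\|y\|^4\le(1-a_0\lambda)\|\theta_n\|^4+C\lambda(1+g^4)$. Moreover,
\[
\E[\|\theta_{n+1}\|^4\mid y]=\|y\|^4+4(d+2)\lambda\|y\|^2+4d(d+2)\lambda^2\le(1+a_0\lambda/2)\|y\|^4+C\lambda .
\]
Hence $\E\|\theta_{n+1}\|^4\le(1-a_0\lambda/2)\E\|\theta_n\|^4+C\lambda$, and we iterate.
\end{proof}

Let $(P_t)$ be the semigroup of \eqref{sde}. We use the contraction theorem of Eberle, Guillin and Zimmer \cite[Theorem 2.2]{EGZ}, in the form derived in \cite{C}. Let $w_{1,2}$ be the optimal transport cost for the cost function $(1\wedge\|y-z\|)(1+V(y)+V(z))$. If $h$ is $L$-Lipschitz and dissipative as in Assumption~\ref{A3}, then
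\[
w_{1,2}(\delta_yP_t,\delta_zP_t)\le C\rme^{-ct}w_{1,2}(\delta_y,\delta_z),
\]
with constants that depend only on $a_0,a_1,L,d$. The cost function dominates $\|y-z\|$. So for every $1$-Lipschitz $f$,
\begin{equation}\label{egz}
|P_tf(y)-P_tf(z)|\le C\rme^{-ct}(1\wedge\|y-z\|)(V(y)+V(z)).
\end{equation}

For $\eta\in(0,1]$, let $\tilde h$ be a mollification of $h$ with $|\tilde h-h|_\infty\le\eta$, and let $(\tilde P_t)$ be the corresponding semigroup. The field $\tilde h$ is $L$-Lipschitz and dissipative with constants independent of $\eta$. Thus \eqref{egz} holds for $\tilde P_t$, uniformly in $\eta$. Fix a smooth $1$-Lipschitz $f$ whose derivatives of all positive orders are bounded. Then $u_t:=\tilde P_tf$ is a classical solution of $\partial_tu=\Delta u-\ps{\tilde h}{\nabla u}$, and its spatial derivatives are bounded on bounded time intervals.

\begin{lemma}\label{lem:reg}
Let $v_t:=\nabla u_t$ and $\chi(t):=(1+t^{-1/2})\rme^{-ct}$. Then $\|v_t\|+\|\nabla v_t\|\le C\chi(t)V$ for all $t>0$.
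\end{lemma}

\begin{proof}
By \eqref{egz}, $\|v_t\|\le C\rme^{-ct}V$. Differentiate the equation for $u$ and apply Duhamel's formula. With $s:=t\wedge1$ this gives
\[
v_t=\tilde P_sv_{t-s}-\int_0^s\tilde P_r\big((\nabla\tilde h)^{\top}v_{t-r}\big)\,\rmd r .
\]
For $r\le1$, the Bismut--Elworthy--Li formula \cite{EL} gives $\|\nabla\tilde P_rg\|\le Cr^{-1/2}(\tilde P_rg^2)^{1/2}$ for bounded smooth $g$. Also $\tilde P_rV^2\le CV^2$, by the linear growth of $\tilde h$. Applying these bounds to each coordinate in the display yields $\|\nabla v_t\|\le C(s^{-1/2}+1)\rme^{-ct}V$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:diss}]
Realize $\sqrt\lambda\,\xi_{k+1}$ as $B_{(k+1)\lambda}-B_{k\lambda}$, with $B$ independent of $(\theta_0,X)$. For $t=k\lambda+s$ with $0<s\le\lambda$, put
\[
Z_t:=\theta_k+\sqrt2(B_t-B_{k\lambda}),\qquad Y_t:=Z_t-sH(\theta_k,X_{k+1}).
\]
The process $Y$ interpolates $(\theta_k)$. By It\^o's formula,
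\begin{equation}\label{ito}
\E f(\theta_n)-\E u_{n\lambda}(\theta_0)=\int_0^{n\lambda}J_t\,\rmd t,\qquad J_t:=\E\ps{v_{n\lambda-t}(Y_t)}{\tilde h(Y_t)-H(\theta_k,X_{k+1})}.
\end{equation}
Fix $t\in(0,n\lambda)$ and write $v:=v_{n\lambda-t}$ and $\chi:=\chi(n\lambda-t)$. Let
\[
R:=1+\|\theta_k\|+|G_{k+1}|_\infty+\|B_t-B_{k\lambda}\|/\sqrt s .
\]
By Lemma~\ref{lem:mom}, $\E R^4\le C$. The vectors $\theta_k$, $Y_t$, $Z_t$ and $H(\theta_k,X_{k+1})$ lie in the ball of radius $CR$ about the origin. On this ball $\|v\|+\|\nabla v\|\le C\chi R^2$, by Lemma~\ref{lem:reg}. Furthermore, $\|Y_t-Z_t\|\le CsR$ and $\|Z_t-\theta_k\|\le C\sqrt sR$.

It follows that replacing $\tilde h$ by $h$, and then $Y_t$ by $Z_t$, changes $J_t$ by at most $C\chi(\eta+s)$. Likewise $\E|\ps{v(Z_t)-v(\theta_k)}{h(Z_t)-h(\theta_k)}|\le C\chi s$. Hence
\[
|J_t|\le C\chi(\eta+s)+|J'_t|+|J''_t|,
\]
where
\[
J'_t:=\E\ps{v(Z_t)}{G_{k+1}(\theta_k)},\qquad J''_t:=\E\ps{v(\theta_k)}{h(Z_t)-h(\theta_k)}.
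\]

The Brownian increment is independent of $(\theta_k,X)$, so $J_t'=\E\ps{v(Z_t)}{b_k(\theta_k)}$. This vanishes for $k=0$. For $k\ge1$ we have $k\lambda\ge t/2$, and Theorem~\ref{thm:bias} gives
\[
|J'_t|\le C\chi\lambda\Psi_\lambda(1+t^{-1/2}).
\]

For $k=0$ we have $|J''_t|\le C\chi\sqrt t\le C\chi\lambda t^{-1/2}$. For $k\ge1$, let $p$ be the density of $\theta_k$ and put $h_r(\theta):=\E h(\theta+\sqrt2B_r)$. Then $h_r$ is $L$-Lipschitz and $h_s-h=\int_0^s\Delta h_r\,\rmd r$. Integrating by parts,
\[
|J''_t|=\Big|\int_0^s\!\int\sum_{i,j}\partial_j(v_ip)\,\partial_j(h_r)_i\,\rmd\theta\,\rmd r\Big|\le C\chi s\int V(p+\|\nabla p\|)\le C\chi s\,\|V(\theta_k)\|_2\big(1+\sqrt{I(p)}\big).
\]
By Lemmas \ref{lem:mom} and \ref{lem:fisher}, this is at most $C\chi\lambda(1+t^{-1/2})$.

The integral $\int_0^S\chi(S-t)(1+t^{-1/2})\,\rmd t$ is bounded uniformly in $S>0$. So the left side of \eqref{ito} is at most $C[\eta+\lambda(1+\Psi_\lambda)]$ in absolute value. As $\eta\to0$, $u_{n\lambda}\to P_{n\lambda}f$ uniformly, by Gr\"onwall's lemma. Finally, dissipativity gives $\int V\,\rmd\pi\le C$. Integrating \eqref{egz} against $\Law(\theta_0)\otimes\pi$ therefore yields $|\E P_{n\lambda}f(\theta_0)-\int f\,\rmd\pi|\le C\rme^{-c\lambda n}$. Every $1$-Lipschitz function is a uniform limit of functions $f$ as above, and Kantorovich duality completes the proof.
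\end{proof}

\appendix

\section{Technical results}\label{app:tech}

\begin{lemma}\label{lem:rec}
Let $\rho\in[0,1)$ and $u_n,\alpha_n,\delta\ge0$. If $u_0=0$ and $u_{n+1}^2\le(\rho u_n+\alpha_n)^2+\delta^2$ for all $n$, then
\[
u_n\le\sum_{k=0}^{n-1}\rho^{n-1-k}\alpha_k+\frac\delta{\sqrt{1-\rho^2}} .
\]
\end{lemma}

\begin{proof}
Call the two terms $S_n$ and $D$. If $u_n\le S_n+D$, then
\[
u_{n+1}\le\sqrt{(S_{n+1}+\rho D)^2+\delta^2}\le S_{n+1}+\sqrt{\rho^2D^2+\delta^2}=S_{n+1}+D.\qedhere
\]
\end{proof}

The next inequality is due to Paulin and Whalley \cite[Theorem G.3]{PW1}, who have a better constant. We include a short proof based on \eqref{CS}.

\begin{lemma}\label{lem:gauss}
Let $\xi$ be standard Gaussian in $\R^d$. Let $\zeta$ be centred and independent of $\xi$, with $\|\zeta\|_4<\infty$. Then $W_2^2(\Law(\xi+\zeta),\Law(\xi))\le\frac12\E\|\zeta\|^4$.
\end{lemma}

\begin{proof}
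The laws of $Y_s:=\xi+s\zeta$ solve the continuity equation with velocity field $\E[\zeta\mid Y_s=\cdot\,]$. By \cite[Theorem 8.3.1]{AGS}, the distance in question is at most $\int_0^1\|\E[\zeta\mid Y_s]\|_2\,\rmd s$.

Let $\zeta'$ be an independent copy of $\zeta$, and let $\phi_y$ be the density of $\xi+y$. We have $\Hel^2(\phi_y,\phi_z)=2(1-\rme^{-\|y-z\|^2/8})\le\|y-z\|^2/4$. For bounded $\varphi$, centring and \eqref{CS} give
\[
\E\ps{\varphi(Y_s)}{\zeta}=\E\int\ps{\varphi}{\zeta}(\phi_{s\zeta}-\phi_{s\zeta'})\le s\,\E^{1/2}\big[\|\zeta\|^2\|\zeta-\zeta'\|^2\big]\,\|\varphi(Y_s)\|_2 .
\]
Now $\E[\|\zeta\|^2\|\zeta-\zeta'\|^2]=\E\|\zeta\|^4+(\E\|\zeta\|^2)^2\le2\E\|\zeta\|^4$. Hence $\|\E[\zeta\mid Y_s]\|_2\le\sqrt2\,s\|\zeta\|_4^2$, and we integrate over $s$.
\end{proof}

The lower bound uses a travelling wave of mean zero, which drags a diffusing particle along. Physicists call this effect stochastic Stokes' drift \cite{JL}.

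\begin{proof}[\bf Proof of Proposition \ref{prop:lower}]
Put $K:=\lfloor\frac12\lambda^{-1/(1+2\beta)}\rfloor$ and $\ell:=\sqrt{\lambda K}$. As $\lambda\downarrow0$, $\ell$ is comparable to $\lambda^{\beta/(1+2\beta)}$. It therefore suffices to prove a lower bound of order $\ell^3$. All $O(\cdot)$ terms below have absolute constants.

Identify $\R^2$ with $\mathbb C$. Let $H(\theta,x):=\theta+\ell\,\mathrm{Im}(x\rme^{\rmi\theta/\ell})$ for $|x|=1$, and $H(\theta,x):=\theta$ otherwise. Divide time into blocks of length $2K$. For each block draw an independent uniform point $S$ of the unit circle. Let $X_k=S$ on the first half of the block and $X_k=\rmi S$ on the second half.

Then $h(\theta)=\theta$, $|G_k|_\infty=\ell$, $|G_k'|_\infty=1$ and $|G_k''|_\infty=1/\ell$. For $\tau\ge2K$ we have $\psi(\tau)=0$. For $1\le\tau<2K$ we have $\psi(\tau)\le\ell\le(2K)^{-\beta}\le\tau^{-\beta}$. So the model has the required properties. Note also that $|\theta_k-\oth_k|\le\ell$ and $\E\oth_k^2\le2$.

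Consider the block $\{n_0+1,\dots,n_0+2K\}$, and let $n_0\le k<n_0+2K$. Let $z$ follow the recursion \eqref{ula} from $z_{n_0}:=\theta_{n_0}$. Then $z$ is independent of the variable $S$ of this block, and $\E|z_k|=O(1)$. We have
\[
\theta_k-z_k=-\lambda\sum_{j=n_0}^{k-1}(1-\lambda)^{k-1-j}G_{j+1}(\theta_j),
\]
so $|\theta_k-z_k|\le2\ell^3$. Replacing $\theta_j$ by $z_j$ and $(1-\lambda)^{k-1-j}$ by $1$ changes the right side by $O(\ell^5)$. Since $\E G_{k+1}(z_k)=0$, Taylor's formula gives
\begin{equation}\label{taylor}
\E G_{k+1}(\theta_k)=-\lambda\sum_{j=n_0}^{k-1}\E[G_{k+1}'(z_k)G_{j+1}(z_j)]+O(\ell^5).
\end{equation}
Averaging over $S$ yields
\[
\E[G_{k+1}'(z_k)G_{j+1}(z_j)]=\frac\ell2\,\mathrm{Im}\big(e_{jk}\,\E\rme^{\rmi(z_j-z_k)/\ell}\big),
\]
where $e_{jk}=-\rmi$ if $j<n_0+K\le k$, and $e_{jk}=1$ otherwise. Next,
\[
z_k-z_j=\sqrt{2\lambda}\sum_{l=j+1}^k\xi_l-\lambda\sum_{l=j}^{k-1}z_l ,
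\]
and the last term is $O(\ell^2)$ in $L^1$. Hence $\E\rme^{\rmi(z_j-z_k)/\ell}=\rme^{-(k-j)/K}+O(\ell)$, and \eqref{taylor} becomes
\[
\E G_{k+1}(\theta_k)=\mathbf 1_{\{k\ge n_0+K\}}\frac{\lambda\ell}2\sum_{j=n_0}^{n_0+K-1}\rme^{-(k-j)/K}+O(\ell^4).
\]
For small $\ell$, the average of this expression over any block is at least $\rme^{-2}\ell^3/8$.

The sequence $\E\theta_k$ is bounded and satisfies $\E\theta_{k+1}-\E\theta_k=-\lambda\E\theta_k-\lambda\E G_{k+1}(\theta_k)$. Taking Ces\`aro means gives $\limsup_n|\E\theta_n|\ge\rme^{-2}\ell^3/8$. Since $\pi$ is centred, $W_1(\Law(\theta_n),\pi)\ge|\E\theta_n|$.
\end{proof}

\section{Proof of the Hellinger estimate}\label{app:hel}

Here we use only that $H$ is $L$-Lipschitz in $\theta$ and that $\lambda L\le2$. Changing one observation moves the iterate by $O(\lambda)$. A single Gaussian increment would turn this into a Hellinger distance of order $\sqrt\lambda$. To obtain order $\lambda$ we use the smoothness that the law has acquired in earlier steps.

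The first lemma is a discrete form of the integration by parts formula of Wang \cite{W}. See \cite{AC} for related inequalities for Euler schemes.

\begin{lemma}\label{lem:fisher}
Let \eqref{sgld} be driven by any data sequence, random or deterministic, that is independent of $\Xi$. For $k\ge1$, $\theta_k$ has a smooth positive density $p$ with $I(p)\le2d\,\omega_k^2$.
\end{lemma}

\begin{proof}
The law of $\theta_k$ is a Gaussian convolution, so $p$ is smooth and positive. Let $N:=\min\{k,\lceil1/(\lambda L)\rceil\}$ and $l:=k-N$. Condition on the data and on $\theta_l=y_0$. Then $(\theta_{l+1},\dots,\theta_k)$ has a density proportional to
\[
\exp\Big(-\frac1{4\lambda}\sum_{j=1}^N\|y_j-y_{j-1}+\lambda H(y_{j-1},X_{l+j})\|^2\Big).
\]
This function of $(y_1,\dots,y_N)$ is locally Lipschitz and has an integrable gradient. For $e\in\R^d$, integrate by parts in the direction $(e/N,2e/N,\dots,e)$, and then remove the conditioning. For $f\in C_c^\infty(\R^d)$ we obtain $\E\nabla f(\theta_k)=\E[f(\theta_k)M]$, where
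\[
M:=\frac1{N\sqrt{2\lambda}}\sum_{j=1}^N\big(\mathrm{Id}+(j-1)\lambda\nabla H(\theta_{l+j-1},X_{l+j})\big)^\top\xi_{l+j}.
\]
Thus $\nabla\ln p(\theta_k)=-\E[M\mid\theta_k]$. The summands of $M$ are martingale differences. The matrices have norm at most $2$, because $(N-1)\lambda L\le1$. Hence $I(p)\le\E\|M\|^2\le2d/(\lambda N)\le2d\,\omega_k^2$.
\end{proof}

The next lemma gives the factor $\sqrt d$ where a pointwise bound on the divergence would give $d$.

\begin{lemma}\label{lem:div}
Let $p$ be a smooth positive density with $I(p)<\infty$. Let $w$ be a bounded $\Lambda$-Lipschitz vector field and $F$ a bounded Lipschitz function. Then
\[
\Big|\int\ps{\nabla F}{w}\,p\Big|\le\big(\sqrt{2d}\,\Lambda+|w|_\infty\sqrt{I(p)}\big)\|F\|_{L^2(p)} .
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $w$ is smooth with bounded derivatives. Since $\nabla p$ is integrable, $\int\operatorname{div}(vp)=0$ for every bounded Lipschitz vector field $v$. Put $D:=\operatorname{div}w$ and $S:=\ps{\nabla\ln p}{w}$. The choice $v=Fw$ gives $\int\ps{\nabla F}{w}p=-\int F(D+S)p$.

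Now take $v=Dw-(\nabla w)w$. Its divergence is $D^2-\operatorname{tr}((\nabla w)^2)$, so
\[
\int(D^2+DS)\,p=\int\big[\operatorname{tr}((\nabla w)^2)+\ps{\nabla\ln p}{(\nabla w)w}\big]p\le d\Lambda^2+\Lambda|w|_\infty\sqrt{I(p)} .
\]
Since $(D+S)^2\le2(D^2+DS)+S^2$, it follows that
\[
\int(D+S)^2p\le2d\Lambda^2+2\Lambda|w|_\infty\sqrt{I(p)}+|w|_\infty^2I(p)\le\big(\sqrt{2d}\,\Lambda+|w|_\infty\sqrt{I(p)}\big)^2 .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:hel}]
By the triangle inequality, we may assume that $x$ and $x'$ differ at a single index $k\le n$. The steps after time $k$ then apply the same Markov kernels to both laws, which cannot increase $\Hel$. So we may also assume $n=k$.

Let $\vartheta$ be the common iterate at time $k-1$. For $s\in[0,1]$ put
\begin{gather*}
w:=H(\cdot,x_k)-H(\cdot,x_k'),\qquad H_s:=(1-s)H(\cdot,x_k)+sH(\cdot,x_k'),\\
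Y_s:=\vartheta-\lambda H_s(\vartheta)+\sqrt{2\lambda}\,\xi_k .
\end{gather*}
The density $q_s$ of $Y_s$ is positive, and it is continuously differentiable in $s$ because $w$ is bounded. We have $q_0=p_k^x$ and $q_1=p_k^{x'}$. For $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{deriv}
\int f\,\partial_sq_s=\lambda\,\E\ps{\nabla f(Y_s)}{w(\vartheta)} .
\end{equation}
We claim that
\begin{equation}\label{claim}
|\E\ps{\nabla f(Y_s)}{w(\vartheta)}|\le3\sqrt d\,(L+\delta_k\omega_k)\|f(Y_s)\|_2 .
\end{equation}

For any bounded measurable field $v$, Gaussian integration by parts in $\xi_k$ gives
\begin{equation}\label{gibp}
|\E\ps{\nabla f(Y_s)}{v(\vartheta)}|=\frac{|\E[f(Y_s)\ps{\xi_k}{v(\vartheta)}]|}{\sqrt{2\lambda}}\le\frac{|v|_\infty}{\sqrt{2\lambda}}\|f(Y_s)\|_2 .
\end{equation}
Since $\omega_1\ge\lambda^{-1/2}$, this proves \eqref{claim} for $k=1$.

Let $k\ge2$, and let $p:=p^x_{k-1}$ be the density of $\vartheta$. We move the derivative onto $p$, as is done in the analysis of ULA in \cite{MFWB}. The function $F(\theta):=\E f(\theta-\lambda H_s(\theta)+\sqrt{2\lambda}\,\xi_k)$ is bounded and Lipschitz, and $\|F\|_{L^2(p)}\le\|f(Y_s)\|_2$ by Jensen's inequality. The chain rule, applied wherever $H_s$ is differentiable, gives
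\[
\E\ps{\nabla f(Y_s)}{w(\vartheta)}=\int\ps{\nabla F}{w}\,p+\lambda\,\E\ps{\nabla f(Y_s)}{\nabla H_s(\vartheta)w(\vartheta)} .
\]
For the first term use Lemma~\ref{lem:div} with $\Lambda=2L$. By Lemma~\ref{lem:fisher}, $I(p)\le2d\,\omega_{k-1}^2\le4d\,\omega_k^2$. So this term is at most $\sqrt d\,(2\sqrt2L+2\delta_k\omega_k)\|f(Y_s)\|_2$ in absolute value. By \eqref{gibp}, the second term is at most $L\sqrt{\lambda/2}\,\delta_k\|f(Y_s)\|_2$ in absolute value, and $L\sqrt{\lambda/2}\le\sqrt L\le\omega_k$. This proves \eqref{claim}.

By \eqref{deriv}, \eqref{claim} and duality in $L^2(q_s)$,
\[
\Big(\int\frac{(\partial_sq_s)^2}{q_s}\Big)^{1/2}\le3\lambda\sqrt d\,(L+\delta_k\omega_k).
\]
Finally, $\sqrt{q_1}-\sqrt{q_0}=\frac12\int_0^1\partial_sq_s/\sqrt{q_s}\,\rmd s$. Minkowski's inequality gives $\Hel(q_0,q_1)\le\frac32\lambda\sqrt d\,(L+\delta_k\omega_k)$.
\end{proof}

\begin{thebibliography}{99}

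\bibitem{AC} J. M. Altschuler and S. Chewi. Shifted composition II: shift Harnack inequalities and curvature upper bounds. arXiv:2401.00071.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.

\bibitem{B} M. Barkhagen, N. H. Chau, \'E. Moulines, M. R\'asonyi, S. Sabanis and Y. Zhang. On stochastic gradient Langevin dynamics with dependent data streams in the logconcave case. \emph{Bernoulli} 27 (2021), 1--33. arXiv:1812.02709.

\bibitem{C} N. H. Chau, \'E. Moulines, M. R\'asonyi, S. Sabanis and Y. Zhang. On stochastic gradient Langevin dynamics with dependent data streams: the fully nonconvex case. \emph{SIAM J. Math. Data Sci.} 3 (2021), 959--986.

\bibitem{DK} A. S. Dalalyan and A. Karagulyan. User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient. \emph{Stochastic Process. Appl.} 129 (2019), 5278--5311.

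\bibitem{EGZ} A. Eberle, A. Guillin and R. Zimmer. Quantitative Harris-type theorems for diffusions and McKean--Vlasov processes. \emph{Trans. Amer. Math. Soc.} 371 (2019), 7135--7173.

\bibitem{EL} K. D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125 (1994), 252--286.

\bibitem{G} L. Gerencs\'er. On a class of mixing processes. \emph{Stochastics} 26 (1989), 165--191.

\bibitem{JL} K. M. Jansons and G. D. Lythe. Stochastic Stokes drift. \emph{Phys. Rev. Lett.} 81 (1998), 3136--3139.

\bibitem{LW} L. Li and Y. Wang. A sharp uniform-in-time error estimate for stochastic gradient Langevin dynamics. arXiv:2207.09304.

\bibitem{M} D. L. McLeish. A maximal inequality and dependent strong laws. \emph{Ann. Probab.} 3 (1975), 829--839.

\bibitem{MFWB} W. Mou, N. Flammarion, M. J. Wainwright and P. L. Bartlett. Improved bounds for discretization of Langevin diffusions: near-optimal rates without convexity. \emph{Bernoulli} 28 (2022), 1577--1601.

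\bibitem{PW1} D. Paulin and P. A. Whalley. Theoretical guarantees for stochastic gradient sampling methods via Gaussian convolution inequalities. arXiv:2604.24632.

\bibitem{PW2} D. Paulin and P. A. Whalley. Theoretical guarantees for stochastic gradient Langevin dynamics. arXiv:2610.01651.

\bibitem{PeW} F. Pedrotti and P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430.

\bibitem{PU} M. Peligrad and S. Utev. A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.} 33 (2005), 798--815.

\bibitem{SW} L. Shaw and P. A. Whalley. Random reshuffling for stochastic gradient Langevin dynamics. arXiv:2501.16055.

\bibitem{V} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{W} F.-Y. Wang. Integration by parts formula and shift Harnack inequality for stochastic equations. \emph{Ann. Probab.} 42 (2014), 994--1019.

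\bibitem{WT} M. Welling and Y. W. Teh. Bayesian learning via stochastic gradient Langevin dynamics. \emph{Proc. 28th International Conference on Machine Learning} (2011), 681--688.

\bibitem{XR} Y. Xiong and V. Rao. Wasserstein bounds for Euler and randomized midpoint Langevin sampling with noisy gradients. arXiv:2610.37858.

\bibitem{ZL} Y. Zheng and A. Lamperski. Constrained Langevin algorithms with L-mixing external random variables. arXiv:2205.14192.

\end{thebibliography}

\end{document}
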